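\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}} \def\ZZ{{\mathbb Z}} \def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}} \def\FF{{\mathbb F}} \def\Aff{{\mathbb A}}
\def\OO{{\mathscr O}} \def\E{{\mathscr E}} \def\R{{\mathcal R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\nef}{Nef}
\DeclareMathOperator{\eff}{Eff}
\DeclareMathOperator{\mov}{Mov}
\DeclareMathOperator{\ord}{ord}

\title{\Large\bf Non-Mori dream hypersurfaces in products of projective spaces
over countable fields and in all characteristics}
\author{Claude}
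\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ottem proved that over an uncountable field of characteristic zero, a very general
hypersurface of bidegree $(d,e)$ in $\PP^1\times\PP^n$ with $d\ge n+1$ and $e\ge2$ is not a
Mori dream space. We show that congruences at two primes can replace the very general
hypothesis. Hence, in each of these bidegrees, a positive proportion of the hypersurfaces
over $\QQ$ are not Mori dream spaces, and such hypersurfaces are Zariski dense over every
field that is not algebraic over a finite field. We extend this to any number of factors.
We also construct smooth non-Mori dream hypersurfaces with $6\le d\le n$, where the general
hypersurface is a Mori dream space, and smooth examples over $\overline{\FF}_p$.
\end{abstract}

\section{Introduction}

Let $X\subset\PP^1\times\PP^n$ be a smooth hypersurface of bidegree $(d,e)$. For $n\ge3$ its
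Picard group is generated by the hyperplane classes $H_1,H_2$ of the two factors, but its
birational geometry can be far more complicated than that of the ambient space. In this
paper we study how this geometry depends on the equation of $X$ and on the ground field.

A smooth projective variety whose Picard group is free of finite rank is a \emph{Mori dream
space} when its Cox ring is finitely generated. Equivalently, its movable cone is the union
of the nef cones of finitely many small $\QQ$-factorial modifications, each spanned by
finitely many semiample classes (\cite{HK00}; see \cite{Oka16} for arbitrary
characteristic). In particular, nef divisors on a Mori dream space are semiample.

Over an uncountable algebraically closed field of characteristic $0$, Ottem
\cite[Theorem 1.1]{Ott15} found the following dichotomy for $n\ge3$. If $d\le n$ or $e=1$,
the general $X$ is a Mori dream space. If $d\ge n+1$ and $e\ge2$, the very general $X$ is not,
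because the class
\[
L=neH_2-dH_1
\]
is nef and has no effective multiple.

The second statement excludes countably many subvarieties of the parameter space. Their
union could contain every smooth hypersurface defined over $\overline\QQ$. This kind of
behaviour does occur over countable fields: there are families over $\overline\FF_p$ in which
all closed fibres are Mori dream spaces and the geometric generic fibre is not \cite{LN26}.
Our main result removes both the uncountability and the characteristic hypothesis, in the
whole range of bidegrees.

\begin{theorem}\label{main}
Let $n\ge2$, $d\ge n+1$ and $e\ge2$. Consider the smooth hypersurfaces
$X\subset\PP^1\times\PP^n$ of bidegree $(d,e)$ on which $L$ is nef but not semiample.
\begin{enumerate}[(i)]
\item Over $\QQ$, they include all smooth hypersurfaces whose equation lies in a certain
congruence class modulo a product of at most two primes. In particular, they account for a
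positive proportion of the integral forms of bidegree $(d,e)$, ordered by height.
\item Over any field $k$ that is not algebraic over a finite field, those defined over $k$
are Zariski dense in $|\OO(d,e)|$.
\item Over an uncountable algebraically closed field of any characteristic, they include the
very general hypersurface, on which $L$ has no effective multiple.
\end{enumerate}
None of them is a Mori dream space, and for $n\ge3$ they satisfy
\[
\overline{\eff}(X)=\overline{\mov}(X)=\nef(X)=\RR_{\ge0}H_1+\RR_{\ge0}(neH_2-dH_1).
\]
\end{theorem}

For $n\ge3$ the range of bidegrees is optimal in every characteristic, since outside it the
general hypersurface is a Mori dream space (section \ref{secMDS}).

Ottem degenerates $X$ to the image of a projective bundle over an elliptic curve, and uses a
non-torsion point of that curve. A hypersurface over $\QQ$ can only be specialized to a
finite field, where there is no such point. We use two reductions instead. At one prime we
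force every $m$ with $H^0(X,mL)\ne0$ to be divisible by a chosen prime $\ell$. At the other we
show, using Zariski's connectedness theorem, that this is impossible if $L$ is semiample.

One may also ask whether `general' can be replaced by `smooth' in the first half of the
dichotomy. Pollock, Ito and Szendr\H{o}i \cite{PIS25} proved that a smooth $X$ is a Mori dream
space if the non-zero coefficients of its equation, as a binary form, are a regular
sequence. Our second result shows that smoothness alone is not enough. It also gives examples
over the algebraically closed fields that Theorem \ref{main} leaves out.

\begin{theorem}\label{smooth}
Let $k$ be algebraically closed. In each of the following cases there is a smooth
hypersurface of bidegree $(d,e)$ in $\PP^1_k\times\PP^n_k$ that is not a Mori dream space:
\begin{enumerate}[(i)]
\item $n\ge3$, $d\ge6$, $e\ge2$, and $k$ is not the algebraic closure of a finite field;
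\item $n\ge5$, $d\ge6$, $e\ge3$, and $k$ is arbitrary;
\item $n\ge4$, $d\ge8$, $e=2$, and $k$ is arbitrary.
\end{enumerate}
\end{theorem}

The bounds on $d$ do not depend on $n$. For $d\le n$ we therefore obtain smooth families of
Picard number two whose general fibre is a Mori dream space and whose special fibre is not.
Moreover, for $n\ge7$, every bidegree with $d\ge n+1$ and $e\ge2$ contains a smooth non-Mori
dream hypersurface over \emph{every} algebraically closed field.

Finally, the dichotomy extends to any number of factors.

\begin{theorem}\label{several}
Consider hypersurfaces of dimension at least three and multidegree $(d_1,\dots,d_s)$ in
$\PP^{n_1}\times\dots\times\PP^{n_s}$, where all $d_i\ge2$. If
\begin{equation}\label{star}
d_i\le n_j\quad\text{whenever $n_i=1$ and $j\ne i$,}
\end{equation}
then the general hypersurface is a Mori dream space. Otherwise, the smooth hypersurfaces that
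are not Mori dream spaces contain a positive proportion of the hypersurfaces over $\QQ$, are
Zariski dense over any field not algebraic over a finite field, and include the very general
hypersurface over any uncountable algebraically closed field.
\end{theorem}

\section*{Relation to earlier work}

The Mori dream half of Ottem's theorem was found independently by Ito \cite{Ito14}, and has
been generalized by Denisi \cite{Den24}, Pollock--Ito--Szendr\H{o}i \cite{PIS25} and
Denisi--Laface \cite{DL26}. Section \ref{secMDS} is essentially a characteristic-free account
of what we need from these papers. Denisi also extended the non-Mori dream half to weighted
projective spaces, again for very general members in characteristic $0$.

The special hypersurfaces of section \ref{special} are those of \cite[\S5]{Ott15}, except
that we obtain the vector bundle as a direct image under an isogeny, as in \cite{Oda71}.
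Comparing two reductions is the classical test for a point of an elliptic curve to have
infinite order, and van Luijk \cite{vL07} used it to bound Picard numbers. Example
\ref{glued} adapts a gluing idea of Keel and Koll\'ar \cite[\S5]{Kee03}. For Nagata's
counterexample, the analogous passage to small fields was made by Totaro \cite{Tot08}, by
different methods.

\section*{What remains open}

The strongest possible statement would be that for $d\ge n+1$ and $e\ge2$ the non-Mori dream
hypersurfaces contain a non-empty Zariski open set. We neither prove nor disprove this. Over
$\overline\FF_p$ we obtain examples, but not density. In Theorem \ref{main}(i) and (ii) we do
not decide whether $L$ has an effective multiple. Lastly, all smooth hypersurfaces with $n\ge 3$ and
$d\le2$ are Mori dream spaces (Remark \ref{dtwo}), but we do not know whether this holds for
$3\le d\le\min(n,5)$.

\section*{Notation}

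The field $k$ is arbitrary unless we say otherwise, and all multidegrees are positive. The
Mori dream property and the cones of divisors refer to $X_{\bar k}$. For a hypersurface $X$
in a product of projective spaces, possibly reducible or non-reduced, we put
\[
\R(X)=\bigoplus_{a\in\ZZ^s}H^0(X,a_1H_1+\dots+a_sH_s).
\]
If $X$ is smooth of dimension at least three, this is its Cox ring. Indeed,
$H^i(X,\OO_X(-jX))=0$ for $i=1,2$ and $j>0$, so the Grothendieck--Lefschetz theorem
\cite[XII, 3.6]{SGA2} shows in any characteristic that the $H_i$ are a basis of $\Pic(X)$.

On a hypersurface of bidegree $(d,e)$ in $\PP^1\times\PP^n$, $n\ge1$, the letter $L$ always
denotes $neH_2-dH_1$. From $H_2^n=d$ and $H_1H_2^{n-1}=e$ we get
\begin{equation}\label{numbers}
L^n=0,\qquad L^{n-1}H_1>0,\qquad L^{n-1}H_2>0.
\end{equation}
Nefness, semiampleness and finite generation are unaffected by field extensions. Since
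ampleness is open, a line bundle on a projective family over an integral base that is nef on
one fibre is nef on the generic fibre and on the very general fibre. Projective bundles
parametrize quotients.

\section{Mori dream hypersurfaces}\label{secMDS}

We start with a standard fact, which we will need for singular hypersurfaces too.

\begin{lemma}\label{fg}
If $\R(X)$ is finitely generated, then every nef class $D=\sum a_iH_i$, $a_i\in\ZZ$, is
semiample.
\end{lemma}

\begin{proof}
Fix homogeneous generators and a point $x\in X$. The degrees of the generators that do not
vanish at $x$ span a rational polyhedral cone. This cone contains every ample combination of
the $H_i$, and it is closed, so it contains $D$. Hence some monomial in the generators is a
section of a positive multiple of $D$ that does not vanish at $x$.
\end{proof}

For a $k$-algebra $S$ and a form $f\in S[x_0,x_1]$, let $R_S(f)$ be the ring of regular
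functions on the complement of $\{x_0=x_1=0\}$ in $\Spec S[x_0,x_1]/(f)$.

\begin{lemma}\label{basechange}
\begin{enumerate}[(i)]
\item If $S\to S'$ is flat, then $R_{S'}(f)=R_S(f)\otimes_SS'$.
\item Let $g_0,\dots,g_r$ be a regular sequence of forms of positive degree in a polynomial
ring $S$, and let $f$ have coefficients in $k[g]=k[g_0,\dots,g_r]$. Then $R_S(f)$ is finitely
generated if and only if $R_{k[g]}(f)$ is.
\item Let $S$ be the Cox ring of a product $Z$ of projective spaces, each of dimension at
least two, and let $f$ define a hypersurface $X\subset\PP^1\times Z$. Then $\R(X)=R_S(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is flat base change. In (ii), $S$ is a free module over the polynomial ring $k[g]$,
and finite generation ascends and descends along faithfully flat maps. In (iii), $\R(X)$ is
the ring of functions on the part of the affine hypersurface $\{f=0\}$ where no factor has
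all its coordinates zero. This affine hypersurface is Cohen--Macaulay, and the loci coming
from the factors of $Z$ have codimension at least two in it. Removing them therefore does
not change the ring of functions.
\end{proof}

\begin{proposition}\label{regular}
In the situation of Lemma \ref{basechange}(iii), suppose that $f=\sum_{i=0}^ra_i(x)g_i$, where
the $a_i$ are binary forms of degree $d$ without a common zero and $g_0,\dots,g_r$ is a
regular sequence in $S$. Then $\R(X)$ is finitely generated.
\end{proposition}

\begin{proof}
The cokernel $V$ of $(a_i):\OO_{\PP^1}(-d)\to\OO_{\PP^1}^{r+1}$ is a vector bundle, so it is a
sum of $r$ line bundles. Hence $R_{k[g]}(f)=\bigoplus_{a,b}H^0(\PP^1,(S^bV)(a))$ is a
polynomial ring in $r+2$ variables. Now apply Lemma \ref{basechange}.
\end{proof}

This applies to the general hypersurface in $\PP^1\times\PP^n$ with $d\le n$, whose $d+1$
coefficients form a regular sequence. For $e=1$ the general hypersurface is a projective
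bundle over $\PP^1$, so it is toric.

\begin{remark}\label{dtwo}
Let $X\subset\PP^1\times\PP^n$ be smooth, with $n\ge3$ and $d\le2$. The coefficients of its
equation cut out a locus $B\subset\PP^n$ of codimension at least two. If the codimension is
$d+1$, Proposition \ref{regular} applies. Otherwise it is two, and the curves
$\PP^1\times\{y\}$, $y\in B$, cover a divisor of $X$. Then the movable cone is spanned by the
base-point free classes $H_1$ and $H_2$. In both cases $X$ is a Mori dream space.
\end{remark}

\section{Non-Mori dream space hypersurfaces}

In this section we prove Theorem \ref{main}. We fix $n\ge1$, $d\ge n+1$ and $e\ge2$. The case
$n=1$ will be needed later.

\subsection{The special hypersurfaces}\label{special}

We work first over an algebraically closed field. Let $C'$ be an elliptic curve with a
subgroup $G$ of $n$ distinct points. Such a subgroup exists in characteristic $0$, and in
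positive characteristic if $C'$ is ordinary. Let $q:C'\to C=C'/G$ be the \'etale quotient.
Since $e\ge2$, there is a morphism $\varphi:C\to\PP^1$ of degree $e$. Put
$\Phi=q^*\varphi^*\OO(1)$, which has degree $ne$.

Let $\lambda\in\Pic^0(C')$. As $\Pic^0(C')$ is divisible, there is a line bundle $N$ of
degree $d$ with
\[
N^{ne}\otimes\Phi^{-d}\simeq\lambda .
\]
The bundle $\E=q_*N$ has rank $n$ and degree $\chi(N)=d$. It is globally generated, because
$d>n$ gives $H^1(C,\E(-c))=H^1(C',N(-q^{-1}c))=0$ for all $c\in C$. So $n+1$ general sections
give a surjection $\OO_C^{n+1}\to\E$. This embeds $\PP(\E)$ in $C\times\PP^n$ as the zero locus
of a section of $\det\E\boxtimes\OO(1)$. The norm of this section under the finite flat map
$\varphi\times\mathrm{id}$ is a non-zero form of bidegree $(d,e)$. We write $X_\lambda$ for
the hypersurface it defines. Its support is the image of $\PP(\E)$, so it is irreducible.

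\begin{lemma}\label{scroll}
The class $L$ is nef on $X_\lambda$. If $m>0$ and $s$ is a non-zero section of $mL$ on
$X_\lambda$, then $s$ is non-zero at some point, and $\lambda^{mn}$ is trivial.
\end{lemma}

\begin{proof}
Write $X_\lambda=jX_1$ with $X_1$ integral, and let $Y=\PP(q^*\E)$, with tautological class
$\xi$. The map $Y\to X_1$ is finite and surjective, and $L$ pulls back to $ne\xi-d\Phi$. By
the theorem of the square,
\[
q^*\E=\bigoplus_{t\in G}t^*N=\bigoplus_{t\in G}N\otimes\tau_t,\qquad \tau_t^{\,n}\simeq\OO_{C'}.
\]
Hence $\xi-N$ is nef. The pullback of $L$ is numerically equivalent to $ne(\xi-N)$, so $L$ is
nef.

The sheaf $\OO_{X_\lambda}(mL)$ has a filtration with quotients $\OO_{X_1}(mL-iX_1)$,
$0\le i<j$. For $i>0$, \eqref{numbers} gives $(mL-iX_1)\cdot L^{n-1}<0$ on $X_1$. As $L$ is
nef, these quotients have no sections. Thus $s$ is non-zero on $X_1$, and therefore on $Y$.
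Finally,
\[
H^0(Y,mL)=H^0\bigl(C',S^{mne}(q^*\E)\otimes\Phi^{-md}\bigr),
\]
and the bundle on the right is a sum of line bundles $\lambda^m\otimes\tau$ with $\tau^n$
trivial. They have degree zero, so one of them must be trivial. Hence so is $\lambda^{mn}$.
\end{proof}

From now on, $\Lambda$ denotes either $\ZZ$ or $\FF_p[t]$.

\begin{lemma}\label{residue}
Let $\ell\ge1$ be an integer that is non-zero in $\Lambda$. For infinitely many primes $v$ of
$\Lambda$, there is a form over $\Lambda/v$ which defines, over the algebraic closure, a
hypersurface $X_\lambda$ with $\lambda$ of order $\ell$.
\end{lemma}

\begin{proof}
For $\Lambda=\FF_p[t]$, carry out the construction over $\overline\FF_p$. The resulting form
is defined over a finite field, and this field embeds in infinitely many of the $\Lambda/v$.

For $\Lambda=\ZZ$, carry it out over $\overline\QQ$. The data $C',G,\varphi,\lambda,N$ and
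$\OO^{n+1}\to\E$ are defined over a number field. They extend over its ring of integers after
inverting finitely many primes, and we may assume that $G$ and $\lambda$ keep their orders
modulo all remaining primes. The norm commutes with reduction. Since a number field has
infinitely many primes of residue degree one, the claim follows.
\end{proof}

\subsection{Semiample line bundles and reduction modulo a prime}

By semicontinuity, a power of a line bundle that has a section on the generic fibre has one
on the special fibre. The key step of the proof is the following partial converse.

\begin{proposition}\label{key}
Let $A$ be a discrete valuation ring with fraction field $K$, and let $\ell$ be a prime number
invertible in $A$. Let $\mathscr X$ be a flat projective $A$-scheme, and $\mathscr L$ a line
bundle that is semiample on the generic fibre $X$ and nef on the special fibre $X_0$. Suppose
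that for some $M>0$ prime to $\ell$ there is a section $s\in H^0(X_0,\mathscr L^M)$ that is
non-zero at some point. Then $H^0(X,\mathscr L^m)\ne0$ for some $m>0$ prime to $\ell$.
\end{proposition}

\begin{proof}
We may replace $A$ by any discrete valuation ring dominating it, and will do so several
times. In particular, we assume that $A$ contains a primitive $\ell$-th root of unity
$\zeta$. A subscript $0$ denotes the special fibre. Consider
\[
T=\Spec_{\mathscr X}\bigoplus_{m\ge0}\mathscr L^m\ \subset\ \overline T=\PP(\OO\oplus\mathscr L).
\]
The complement of $T$ is a Cartier divisor $D$ in the tautological class. It is nef on
$\overline T_0$, because $\OO\oplus\mathscr L$ is nef on $X_0$. Sections of $\mathscr L^m$ are
functions on $T$ of weight $m$ for the scaling action on the fibres.

Choose a closed point $u_0\in T_0$ with $s(u_0)\ne0$. Since $T$ is flat over $A$, after
extending $A$ this point is the reduction of some $u\in T(A)$. Let $u'=\zeta\cdot u$. As $\ell$
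is invertible in $A$ and does not divide $M$,
\begin{equation}\label{differ}
s(u_0')=\zeta^Ms(u_0)\ne s(u_0).
\end{equation}

Let $R=\bigoplus_{m\ge0}H^0(X,\mathscr L^m)$. A finite set of sections generating a positive
power of $\mathscr L|_X$ defines a proper morphism from $T_K$ to an affine space. Its Stein
factorization is the natural map $\psi:T_K\to\Spec R$. So the fibres of $\psi$ are projective
and geometrically connected.

Suppose that $R$ is concentrated in degrees divisible by $\ell$. Then $\zeta$ acts trivially
on $R$, and the distinct points $u_K,u'_K$ lie in one fibre of $\psi$. After extending $A$,
they lie on a reduced connected projective curve $\Gamma\subset T_K$. The closure
$\overline\Gamma$ of $\Gamma$ in $\overline T$ is flat over $A$. We have
$H^0(\Gamma,\OO)=K$, hence $H^0(\overline\Gamma,\OO)=A$. By Zariski's connectedness theorem,
the special fibre $\Gamma_0$ is a connected curve. It contains $u_0$ and $u_0'$.

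Now $D\cdot\Gamma_0=D\cdot\Gamma=0$, and $D$ is nef on $\overline T_0$. So $D$ has degree zero
on every component of $\Gamma_0$, and each component is either contained in $D$ or disjoint
from it. Since $\Gamma_0$ is connected and $u_0\notin D$, we conclude that
$\Gamma_0\subset T_0$. Then $s$ is a regular function on the connected projective curve
$\Gamma_0$, so $s(u_0)=s(u_0')$. This contradicts \eqref{differ}.
\end{proof}

\subsection{Comparing two primes}

\begin{theorem}\label{congruence}
Let $n\ge1$, $d\ge n+1$ and $e\ge2$. There are a form $f_0$ of bidegree $(d,e)$ over $\Lambda$
and a product $c$ of at most two primes of $\Lambda$ with the following property. For every
form $f\equiv f_0\pmod c$, the class $L$ is nef and not semiample on the hypersurface
$X=\{f=0\}$ over the fraction field of $\Lambda$.
\end{theorem}

\begin{proof}
By Lemma \ref{residue} with $\ell=1$, there are a prime $v$ and a form $f_v$ over $\Lambda/v$
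defining a special hypersurface $X_v$. Any $f\equiv f_v\pmod v$ defines a flat family over
the local ring $\Lambda_{(v)}$ with special fibre $X_v$. By Lemma \ref{scroll}, $L$ is nef on
$X_v$, hence on $X$. If no positive multiple of $L$ has a section on $X_v$, the same holds on
$X$, and we take $c=v$.

Otherwise, fix $M>0$ and a non-zero section of $ML$ on $X_v$. By Lemma \ref{scroll} it is
non-zero at some point. Choose a prime number $\ell$ that does not divide $Mn$ and is
invertible in $\Lambda/v$. By Lemma \ref{residue} there are a prime $w\ne v$ and a form $f_w$
over $\Lambda/w$ defining a special hypersurface $X_w$ with $\lambda$ of order $\ell$. Let
$c=vw$, and choose $f_0$ reducing to $f_v$ and to $f_w$.

Let $f\equiv f_0\pmod c$, and suppose that $L$ is semiample on $X$. Proposition \ref{key} at
$v$ gives an $m>0$ prime to $\ell$ with $H^0(X,mL)\ne0$. By semicontinuity at $w$ we have
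$H^0(X_w,mL)\ne0$. So $\ell$ divides $mn$ by Lemma \ref{scroll}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu=(d+1)\binom{n+e}{n}$ be the number of coefficients. The smooth hypersurfaces form a
dense open subset of $|\OO(d,e)|$. For $\Lambda=\ZZ$, the congruence class of Theorem
\ref{congruence} has density $c^{-\nu}$, and the singular forms have density zero. This proves
(i).

A field that is not algebraic over a finite field contains $\ZZ$ or $\FF_p[t]$. The
congruence class is a product of $\nu$ infinite sets, so it is Zariski dense in
$\Aff^\nu_k$. This proves (ii).

For (iii), choose $\lambda$ of infinite order. By Lemma \ref{scroll}, $L$ is nef on
$X_\lambda$ and has no effective multiple there. Both properties pass to the very general
hypersurface.

A variety with a nef divisor that is not semiample is not a Mori dream space. For $n\ge3$ the
Picard number is two. The classes $H_1$ and $L$ are nef with top self-intersection zero, so
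they are not big. Hence they span the pseudoeffective cone, and the three cones agree.
\end{proof}

\section{Smooth examples with $d$ independent of $n$}

To prove Theorem \ref{smooth}, we place a known example $W$, which may be singular, in the
base locus of a divisor on a larger hypersurface.

Let $k$ be infinite. Fix binary forms $a,b$ of degree $d$ such that $ab$ is a product of $2d$
pairwise non-proportional linear forms.

\begin{proposition}\label{enlarge}
Let $W=\{F=0\}\subset\PP^1\times\PP^r$, $r\ge1$, be a hypersurface of bidegree
$(\delta,\epsilon)$ on which $r\epsilon H_2-\delta H_1$ is nef and not semiample. Suppose that
$d\ge\delta+2\lceil\delta/r\rceil$. Write $a=a_1a_2$ and $b=b_1b_2$, where $\alpha=\deg a_1$
and $\beta=\deg b_1$ satisfy $\alpha,\beta\ge\delta/r$ and $\alpha+\beta=d-\delta$. Let $g,h$
be new variables, and put
\[
f=ag+bh+a_1b_1F .
\]
Then $R_{k[y_0,\dots,y_r,g,h]}(f)$ is not finitely generated.
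\end{proposition}

\begin{proof}
Substitute $g=w_0^\epsilon$ and $h=w_1^\epsilon$. Then $f$ defines a hypersurface
$X'\subset\PP^1\times\PP^{r+2}$ that contains $W=\{w_0=w_1=F=0\}$. By Lemmas \ref{fg} and
\ref{basechange}, it suffices to show that $D=r\epsilon H_2-\delta H_1$ is nef and not
semiample on $X'$. It is not semiample, because its restriction to $W$ is not.

The open sets $\{b_1\ne0\}$ and $\{a\ne0\}$ cover $X'$, and on their intersection
\[
\frac{g}{b_1}=-\frac{b_2h+a_1F}{a}.
\]
This defines a section $u$ of $\epsilon H_2-\beta H_1$ with $g=b_1u$. In the same way there is
a section $v$ of $\epsilon H_2-\alpha H_1$ with $h=a_1v$. No linear form in $x_0,x_1$ divides
$f$, so $a_1b_1$ is not a zero divisor on $X'$. Dividing $f=0$ by it gives
\[
a_2u+b_2v+F=0 .
\]
Hence all common zeros of $u$ and $v$ lie in $W$. We have
\[
D=r(\epsilon H_2-\beta H_1)+(r\beta-\delta)H_1=r(\epsilon H_2-\alpha H_1)+(r\alpha-\delta)H_1,
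\]
with $r\alpha-\delta\ge0$ and $r\beta-\delta\ge0$. So $D$ has non-negative degree on every
curve not contained in $W$. On curves in $W$ this holds by hypothesis.
\end{proof}

\begin{lemma}\label{bertini}
Let $P$ be any form of bidegree $(d,e)$ on $\PP^1\times\PP^n$. For general forms $g,h$ of
degree $e$ on $\PP^n$, the hypersurface $\{ag+bh+P=0\}$ is smooth.
\end{lemma}

\begin{proof}
Work in affine coordinates at a point $(x,y)$. To be singular there prescribes the values of
\[
a(x)g(y)+b(x)h(y),\qquad a(x)\,dg_y+b(x)\,dh_y,\qquad a'(x)g(y)+b'(x)h(y).
\]
The first two expressions impose $n+1$ independent affine-linear conditions on $(g,h)$. The
third imposes one more, unless $x$ is a ramification point of $(a:b):\PP^1\to\PP^1$. This map
is separable since $a$ has simple zeros, so there are finitely many such $x$. Thus there are
$n+2$ conditions on a set of dimension $n+1$, and $n+1$ conditions on a set of dimension at
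most $n$. A general pair $(g,h)$ satisfies them at no point.
\end{proof}

We need two choices of $W$ that are available when $k=\overline\FF_p$. Let $k$ be
algebraically closed.

\begin{example}\label{pencil}
Let $F_0+tF_1$ be a general pencil of curves of bidegree $(2,2)$ in $\PP^1\times\PP^1$. Its
total space is a smooth surface. All its members are integral, as the other curves have
codimension two in $|\OO(2,2)|$. The class $H_2-H_1$ has degree zero on the generic member.
If it were torsion there, a multiple of it would be equivalent to a sum of fibres on the
total space, contradicting $(H_2-H_1)^2=-2$. So on the generic member, a curve over $k(t)$,
the class $L=2(H_2-H_1)$ is nef and not semiample.
\end{example}

\begin{example}\label{glued}
Fix $\gamma\in k\setminus\{0,1\}$. Let $W=W_1\cup W_2\subset\PP^1\times\PP^2$ be the surface of
bidegree $(4,2)$ with components
\[
W_1:\ (1-\gamma)x_1^2y_0-x_0x_1y_1+\gamma x_0^2y_2=0,\qquad
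W_2:\ (1-\gamma)x_0^2y_0+x_1^2y_1-x_0x_1y_2=0 .
\]
They are isomorphic to $\PP^1_x\times\PP^1_z$, respectively via
\[
y=\bigl(x_0z_1:(1-\gamma)x_1z_1+\gamma x_0z_2:x_1z_2\bigr),\qquad
y=\bigl(x_1z_1:x_0z_2:(1-\gamma)x_0z_1+x_1z_2\bigr).
\]
On each component $H_2-H_1$ is the pullback of $\OO(1)$ from $\PP^1_z$, so $L=4(H_2-H_1)$ is
nef on $W$. Both components contain the curve $\Gamma\simeq\PP^1_x$ given by
\[
y=\bigl(x_0^2x_1^2:\gamma x_0^4+x_0x_1^3:x_0^3x_1+x_1^4\bigr).
\]
It is the curve $z=(x_0x_1^2:x_0^3+x_1^3)$ on $W_1$ and the curve
$z=(x_0^2x_1:\gamma x_0^3+x_1^3)$ on $W_2$. So a section of $m(H_2-H_1)$ on $W$, with $m>0$,
restricts on $\Gamma$ to a binary form
\[
Q=B_1(x_0x_1^2,\ x_0^3+x_1^3)=B_2(x_0^2x_1,\ \gamma x_0^3+x_1^3),
\]
where $B_1,B_2$ are forms of degree $m$. If $Q\ne0$, the first expression gives
$\ord_{x_1}Q=2\ord_{x_0}Q$, and the second gives $\ord_{x_0}Q=2\ord_{x_1}Q$. Hence no non-zero
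$Q$ is divisible by $x_0$, and the space of all such $Q$ has dimension at most one. It
cannot generate $\OO_\Gamma(3m)$. Thus $L$ is not semiample on $W$.
\end{example}

\begin{proof}[Proof of Theorem \ref{smooth}]
In each case we take $X=\{ag+bh+a_1b_1F=0\}$, with $g,h$ general forms of degree $e$ on
$\PP^n$. Then $X$ is smooth by Lemma \ref{bertini}.

(i) Theorem \ref{congruence} gives a form $F$ of bidegree $(2,e)$ on $\PP^1\times\PP^1$ to
which Proposition \ref{enlarge} applies for all $d\ge6$. For $n\ge3$ the sequence
$y_0,y_1,g,h$ is regular. By Lemma \ref{basechange}, $\R(X)$ is not finitely generated.

(ii) Take $F=y_2^{e-2}F_0+y_3^{e-2}F_1$, with $F_0,F_1$ as in Example \ref{pencil}, and for the
moment regard $g,h$ as variables. Over $K=k(y_2,y_3)$, the form $F$ has bidegree $(2,2)$ and
defines a base change of the generic member of the pencil. By Proposition \ref{enlarge} over
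$K$, the ring $R_{K[y_0,y_1,g,h]}(f)$ is not finitely generated over $K$ when $d\ge6$. By Lemma
\ref{basechange}(i), $R_{k[y_0,\dots,y_3,g,h]}(f)$ is then not finitely generated over $k$. For
$n\ge5$ the sequence $y_0,\dots,y_3,g,h$ is regular, and we conclude as before.

(iii) Take for $F$ the equation of Example \ref{glued}. Here $r=2$ and $\delta=4$, so
Proposition \ref{enlarge} applies for $d\ge8$. The sequence $y_0,y_1,y_2,g,h$ is regular for
$n\ge4$.
\end{proof}

\section{Hypersurfaces in products with more factors}

\begin{proof}[Proof of Theorem \ref{several}]
Suppose first that \eqref{star} holds. Since all $d_i\ge2$, at most one factor is $\PP^1$. If
there is none, the codimension argument of Lemma \ref{basechange}(iii) shows that $\R(X)$ is
the quotient of the ambient Cox ring by the equation of $X$. Otherwise
$X\subset\PP^1\times Z$ has some degree $d$ on $\PP^1$, and every factor of $Z$ has dimension
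at least $d\ge2$. Let $S$ be the Cox ring of $Z$. The locus in $\Spec S$ where all
coordinates of some factor vanish has codimension at least $d+1$. Outside it, the forms of
the given multidegree have no common zero. So the $d+1$ coefficients of a general equation
cut out a set of codimension $d+1$ and form a regular sequence. Proposition \ref{regular}
applies.

Now suppose that \eqref{star} fails. Then the ambient space is $\PP^1\times\PP^n\times Z$,
where the degrees $(d,e)$ on the first two factors satisfy $d\ge n+1$ and $e\ge2$. Let
$U\simeq\Aff^{\dim Z}$ be a standard chart of $Z$, and let $X_\eta$ be the generic fibre of
$X\to Z$. The ring $\bigoplus_{a,b}H^0(X|_U,aH_1+bH_2)$ is a quotient of $\R(X)$, obtained by
setting one coordinate of each factor of $Z$ equal to $1$. Tensoring it over $\OO(U)$ with
$k(Z)$ gives $\R(X_\eta)$. By Lemma \ref{fg}, it therefore suffices to arrange that $L$ is
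nef and not semiample on $X_\eta$.

Let $f_0$ and $c$ be as in Theorem \ref{congruence}. Consider the equations over $\Lambda$
whose restriction to the fibre over $0\in U$ is congruent to $f_0$ modulo $c$. This is a
congruence condition on some of the coefficients. So these equations are Zariski dense, and
they have positive density when $\Lambda=\ZZ$. For such an equation, $L$ is nef and not
semiample on the fibre over every point of $(c\Lambda)^{\dim Z}$. In particular $L$ is nef on
$X_\eta$. If it were semiample on $X_\eta$, it would be semiample on all fibres over a dense
open subset of $U$. This is impossible, since $(c\Lambda)^{\dim Z}$ is Zariski dense.

Finally, let $X$ be very general over an uncountable algebraically closed field. Then its
fibre over $0\in U$ is very general. The proof of Theorem \ref{main}(iii), which is valid
for all $n\ge1$, shows that $L$ is nef on this fibre and has no effective multiple. Both
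properties pass to $X_\eta$.
\end{proof}

\end{document}
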